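\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathfrak H}
\newcommand{\LL}{\mathbb L}
\newcommand{\GE}{\mathbb G}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\av}{\mathsf a}
\newcommand{\bv}{\mathsf b}
\newcommand{\tv}{\mathsf t}
\newcommand{\pp}{\mathfrak p}
\newcommand{\uu}{\mathfrak u}
\newcommand{\gl}{\mathfrak g}
\newcommand{\cc}{\mathfrak c}
\newcommand{\U}{\mathcal U}
\newcommand{\GG}{\mathcal G}
\newcommand{\Or}{\mathcal O}
\newcommand{\Lo}{\mathcal L}
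\newcommand{\RR}{\mathcal R}
\newcommand{\CC}{\mathcal C}
\newcommand{\MI}{\mathcal{MI}^E}
\newcommand{\Zsv}{\mathcal Z^{\mathrm{sv}}}
\newcommand{\Jeq}{J^{\mathrm{eqv}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\lw}{\operatorname{lw}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\lbar}{\overline{\lambda}}

\begin{document}
\title{Equivariant iterated Eisenstein integrals without motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown constructed a space of real analytic modular forms from iterated integrals of Eisenstein series, and showed that their expansion coefficients are single-valued multiple zeta values. We give a short proof of his main theorem which needs no motives, Hodge theory or relative completion. We compare the monodromy of a flat connection on the punctured elliptic curve with its complex conjugate. The comparison is modular by construction, and its value at the cusp is given by an explicit formula in single-valued multiple zeta values.
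\end{abstract}
\maketitle

\section{Introduction}

Write $\HH$ for the upper half plane, and for $\tau\in\HH$ put $q=e^{2\pi i\tau}$ and $\LL=\log|q|$. A real analytic function $f$ on $\HH$ has \emph{modular weights} $(r,s)$ if
$$f(\gamma\tau)=(c\tau+d)^r(c\overline\tau+d)^sf(\tau)\qquad\text{for all }\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\SL_2(\Z)\ .$$
On such functions one has the operators
$$\partial=(\tau-\overline\tau)\frac{\partial}{\partial\tau}+r\ ,\qquad \dbar=(\overline\tau-\tau)\frac{\partial}{\partial\overline\tau}+s\ ,\qquad\Delta=-\dbar\partial+r(s-1)\ .$$
In \cite{Br}, Brown built a space $\MI^E$ of these functions out of iterated integrals of
$$\GE_k=-\frac{B_k}{2k}+\sum_{n\ge1}\sigma_{k-1}(n)q^n\qquad(k\ge4\text{ even})$$
and their complex conjugates. We recall its definition in \S\ref{sec:MI}. Let $E$ be the $\Q$-span of these Eisenstein series, $\Zsv$ the ring of single-valued multiple zeta values, and $\U$ the pro-unipotent group of geometric derivations (\S\ref{sec:der}). Our aim is an elementary proof of the main theorem of \cite{Br}.

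\begin{thm}[Brown]\label{thm:main} The following hold.
\begin{enumerate}
\item (Expansions). $\MI$ is the direct sum of its subspaces $\MI_{r,s}$ of modular weights $(r,s)$, for $r,s\ge0$. Each element can be written in exactly one way as
\begin{equation}\label{expansion}
f=\sum_{k=-N}^N\LL^k\sum_{m,n\ge0}a^{(k)}_{m,n}\,q^m\overline q^{\,n}\ ,\qquad a^{(k)}_{m,n}\in\Zsv\ .
\end{equation}

\item (Filtrations). There are increasing filtrations by length, $\MI_\ell$, and by motivic weight, $M_w\MI$. Give $\LL$ length $0$ and $M$-weight $1$. Then $\MI[\LL^{-1}]$ is an algebra, whose product respects the bigrading and both filtrations. If $f\in M_w\MI$, then $a^{(k)}_{m,n}$ has weight at most $w-k$.

\item (Finiteness). Each $M_w\MI_{r,s}$ has finite dimension over $\Q$, and finitely many of the $a^{(k)}_{m,n}$ suffice to distinguish its elements.

\item (Differential structure). One has
$$\partial\,\MI_\ell\subset\MI_\ell\oplus E[\LL]\cdot\MI_{\ell-1}\ ,\qquad \dbar\,\MI_\ell\subset\MI_\ell\oplus\overline E[\LL]\cdot\MI_{\ell-1}\ .$$
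Let $f\in\MI_\ell$ have modular weights $(r,s)$. If $s=0$ then $\partial f\in E[\LL]\cdot\MI_{\ell-1}$. For every $s$,
$$(\Delta+r+s)f\ \in\ (E+\overline E)[\LL]\cdot\MI_{\ell-1}+E\overline E[\LL]\cdot\MI_{\ell-2}\ .$$

\item (Orthogonality). The Petersson product of $\partial f$ with a holomorphic cusp form vanishes for all $f\in\MI$.

\item (Algebraic structure). Let $\lw\Or(\U)$ be the algebra of lowest weight vectors in the affine ring of $\U$. There is an isomorphism of $\Zsv$-algebras
$$\lw\Or(\U)\otimes_\Q\Zsv\ \overset{\sim}{\longrightarrow}\ \bigoplus_{n\ge0}\MI_{n,0}$$
which respects both filtrations, and is canonical on the length-graded pieces.
\end{enumerate}
\end{thm}

\subsection{Comments}
\begin{itemize}
\item Parts (2) and (6) are phrased informally in \cite[Theorem 1.1]{Br}. We have stated them in the precise sense of \cite[\S10.1, \S12.1]{Br}. As is noted there, $\MI$ is not closed under products until one adjoins powers of $\LL$. See also remark \ref{rem:notalgebra}.

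\item The original proof uses the relative completion of $\SL_2(\Z)$ with its limit mixed Hodge structure, a Tannakian description of its automorphisms \cite{MMV}, Hain's theorem that the fundamental group of the first order Tate curve is a mixed Tate motive over $\Z$, and single-valued motivic periods \cite{SVMP}. The construction has since been made explicit by means of zeta generators \cite{D1,D2,SST}. These accounts build on Brown's existence theorem and on the motivic results of Hain and Matsumoto \cite{HM}.

\item None of these results is used here, nor is the Eichler--Shimura theorem or any associator relation. Beyond textbook facts on differential equations, free Lie algebras and algebraic groups, we quote two things: three classical identities for the Kronecker function (\S\ref{sec:kron}), and the genus zero function by which $\Zsv$ is defined (\S\ref{sec:sv}).
\end{itemize}

\subsection{Construction}
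Let $J:\HH\to\U(\C)$ be the generating series of iterated Eisenstein integrals, and $J^*$ its complex conjugate, twisted by a sign (\S\ref{sec:notation}, \S\ref{sec:J}). The space $\MI$ is spanned by the components of the series in the next theorem, which contains \cite[Theorem 1.2]{Br}.

\begin{thm}[Brown]\label{thm:eqv}
There exist $\beta\in\U(\Zsv)$ and an $\SL_2$-equivariant automorphism $\phi$ of $\U$, defined over $\Zsv$, such that the real analytic function
$$\Jeq=J\,\beta\,\phi(J^*)^{-1}$$
satisfies $\Jeq(\gamma\tau)|_\gamma=\Jeq(\tau)$ for all $\gamma\in\SL_2(\Z)$. It obeys the same differential equation with respect to $\partial/\partial\tau$ as $J$.
\end{thm}

The group $\U$ acts on a completed free Lie algebra $\pp$ with two generators. The elliptic curve of modulus $\tau$, minus its origin, carries a flat connection with values in $\pp$. There is just one automorphism of $\pp$ which takes the conjugate of the monodromy to the monodromy itself. We show that, up to inner automorphisms:
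\begin{enumerate}
\item[(a)] it is modular, because it depends only on the curve;
\item[(b)] it equals $J\psi(J^*)^{-1}$, where $\psi$ is a constant which can be read off from single-valued polylogarithms on the nodal curve;
\item[(c)] its class modulo $\U$ is constant, because the monodromy of $J$ is Zariski dense.
\end{enumerate}
Dividing by this constant leaves $\Jeq$.

Most of the ingredients are known, although we prove them here. The connection is due to Calaque, Enriquez and Etingof \cite{CEE} and to Levin and Racinet \cite{LR} (see also \cite{Ha}), and its doubly periodic form to Brown and Levin \cite{BL}. Its monodromy is Enriquez' elliptic associator. Versions of the results of \S\ref{sec:curve}, and of the Zariski density, are in \cite{En}, and formula \eqref{psiformula} for $\psi$ follows the pattern of the passage from genus zero to genus one given there. Cancelling monodromy by a change of alphabet is Brown's method in genus zero \cite{SVP}. It was carried over to elliptic polylogarithms by Baune, Broedel and Moeckli \cite{BBM}; see also \cite{SST}. The splitting of $\psi$ into a geometric and an $\SL_2$-invariant factor was found by motivic methods \cite{HM,MMV}, and the possibility of computing $\psi$ from genus zero is raised in \cite[\S7]{Br}. What we add is the observation that (a), (b) and (c) prove the whole theorem, the splitting included. The passage from $\Jeq$ to scalar functions in \S\S\ref{sec:MI}--\ref{sec:alg} follows \cite{BrI,Br}, with some shortcuts.

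\section{Notations and background}\label{sec:notation}

Put $\lambda=2\pi i\tau$, so that $q=e^\lambda$ and $2\LL=\lambda+\lbar$. For even $k\ge2$ put $g_k=2\,\GE_k/(k-2)!$, where $\GE_2$ is defined by the same series as the other $\GE_k$.

\subsection{The free Lie algebra}
Let $\pp\subset\C\langle\langle\av,\bv\rangle\rangle$ be the completed free Lie algebra on $\av,\bv$, with its natural $\Q$-structure, and let $\tv=[\bv,\av]$. We use two gradings, the total degree and the $\av$-degree. Operators on $\pp$ are continuous, and are graded by the amount by which they raise these degrees. All analytic statements are meant one degree at a time. Recall that the centralisers of $\bv$ and of $\tv$ in $\pp$ are $\C\bv$ and $\C\tv$.

Let $V_n$ be the $\Q$-vector space of homogeneous polynomials of degree $n$ in commuting variables $\av,\bv$. The group $\GL_2$ acts on $V_n$ and on $\pp$ by linear substitutions, and on operators by conjugation. Put
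$$X=\bv\ ,\qquad Y=2\pi i\,\av\ ,\qquad \eta=X-\tau Y=\bv-\lambda\av\ .$$
For $\gamma\in\SL_2(\Z)$ let $r_\gamma\in\SL_2(\C)$ be the substitution $(X,Y)\mapsto(aX+bY,cX+dY)$, and denote its action by $|_\gamma$. Then $\eta(\gamma\tau)|_\gamma=\eta(\tau)/(c\tau+d)$. A function $f$ on $\HH$ is \emph{equivariant} if $f(\gamma\tau)|_\gamma=f(\tau)$ for all $\gamma$.

Let $\sigma$ be the antilinear involution with $\av\mapsto-\av$ and $\bv\mapsto\bv$. We write $v^*=\sigma(v)$ for vectors, and $\varphi^*=\sigma\varphi\sigma$ for operators. This is the map denoted by $\mathrm{sv}$ in \cite[\S7]{Br}. It fixes $X$ and $Y$, and so commutes with every $r_\gamma$.

\subsection{Geometric derivations}\label{sec:der}
Tsunogai's derivations \cite{Ts} are defined for even $k\ge0$ by
$$\eps_k(\bv)=-\av_k\ ,\qquad\eps_k(\av)=\sum_{0\le j<k/2}(-1)^j[\av_{k-1-j},\av_j]\ ,\qquad\text{where }\av_j=\ad(\bv)^j\av\ .$$
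The sum $[\bv,\eps_k(\av)]$ telescopes to $[\av_k,\av]$, so $\eps_k(\tv)=0$. The derivation $\eps_k$ has degree $k$ and $\av$-degree $1$. Note that $e^{\lambda\eps_0}\in\SL_2(\C)$ sends $\bv$ to $\eta$, and that $\eps_2=\ad\tv$ commutes with all the $\eps_k$.

Let $k\ge2$, and let $\delta$ be the derivation $\av\mapsto\bv$, $\bv\mapsto0$. Since $[\delta,\eps_k]$ kills $\bv$ and $\tv$, it sends $\av$ to an element of degree $k+1$ which commutes with $\bv$, that is, to zero. Thus $\eps_k$ is a highest weight vector of the same weight as $\bv^{k-2}$. Hence there is an $\SL_2$-equivariant linear map $v\mapsto\eps_k[v]$ from $V_{k-2}$ to derivations such that
\begin{equation}\label{epsv}
\eps_k[\bv^{k-2}]=\eps_k\ ,\qquad\eps_k[\eta^{k-2}]=e^{\lambda\eps_0}\eps_ke^{-\lambda\eps_0}\ ,\qquad\eps_k[v]^*=-\eps_k[v^*]\ .
\end{equation}

Let $\uu$ be the Lie algebra over $\Q$ generated by the $\eps_k[V_{k-2}]$ for $k\ge4$. Let $\gl$ be the Lie algebra of all derivations of positive degree modulo inner ones. Their completions are the Lie algebras of pro-unipotent groups $\U$ and $\GG$. So $\GG(\C)$ is the group of automorphisms of $\pp$ which are trivial on its abelianisation, modulo conjugation by $\exp\pp$. An inner derivation which kills $\tv$ is a multiple of $\eps_2$. Therefore $\uu\to\gl$ is injective, and we may regard $\U$ as a subgroup of $\GG$. A polynomial function on either group is a polynomial in finitely many coordinates of the logarithm.

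\subsection{Single-valued multiple zeta values}\label{sec:sv}
By \cite{SVP} there is a single-valued real analytic function $\Lo(w;e_0,e_1)$ on $\C\setminus\{0,1\}$, with values in the group-like elements of $\C\langle\langle e_0,e_1\rangle\rangle$, with the following properties. It satisfies
$$\frac{\partial\Lo}{\partial w}=\Big(\frac{e_0}{w}+\frac{e_1}{w-1}\Big)\Lo\ .$$
If $s$ is one of $w$, $1-w$, $1/w$, then as $s\to0$ each coefficient of $\Lo$ is a polynomial in $\log|s|$ plus $O(|s|^{1/2})$. At $w=0$ the polynomial part is $|w|^{2e_0}$.

Let $W(e_0,e_1)$ be the constant term of the polynomial part at $w=1$. The coefficients in $W$ of the words of length $m$ are, by definition and up to sign, the single-valued multiple zeta values of weight $m$. Their $\Q$-span, over all $m$, is $\Zsv$. It is a ring filtered by weight, since $W$ is group-like.

To keep track of weights, let $\RR_m\subset\Zsv[[q,\overline q]][\lambda,\lbar]$ consist of the series in which all numbers multiplying $\lambda^i\lbar{}^j$ have weight at most $m-i-j$. Then $\RR_m\RR_n\subset\RR_{m+n}$.

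\begin{defn}
A series in $\av,\bv$, an operator on $\pp$, or an element of the completion of $\gl$, is \emph{admissible} if for every $m$ its part of $\av$-degree $m$ has coordinates in $\RR_m$ in a rational basis. An element of $\GG$ is admissible if its logarithm is.
\end{defn}

Admissibility is preserved by products, brackets, $\exp$, $\log$ and $*$, and by $\Q$-linear maps which preserve the $\av$-degree.

\section{Iterated Eisenstein integrals and their monodromy}\label{sec:J}

\subsection{The series $J$}
Let $J$ be the solution of
\begin{equation}\label{dJ}
\frac{\partial J}{\partial\lambda}=-\Omega J\ ,\qquad\Omega=\sum_{k\ge4}g_k\,\eps_k[\eta^{k-2}]\ ,
\end{equation}
which has coefficients in $\Q[[q]][\lambda]$ and constant term $1$. Here the \emph{constant term} is the coefficient of $q^0\lambda^0$. One finds $J$ degree by degree, since every element of $\Q[[q]][\lambda]$ has a unique primitive without constant term. It takes values in $\U(\C)$, because it is also obtained by dividing any $\U(\C)$-valued solution on the right by its constant term. It is admissible, because the part of $\Omega$ of $\av$-degree $m$ has degree $m-1$ in $\lambda$, and a primitive raises this degree by at most one.

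This is the series $J=\mu I^E$ of \cite[\S6.3]{Br}. Replacing $J$ by $e^{-\lambda\eps_0}Je^{\lambda\eps_0}$ turns $\Omega$ into $\ad\eps_0+\sum_{k\ge4}g_k\eps_k$. Up to sign conventions, that is the form of the equation displayed in the introduction of \cite{Br}.

\subsection{Density}
\begin{prop}\label{prop:dense}
Fix $\tau\in\HH$. The pairs $(r_\gamma,J(\gamma\tau))$, for $\gamma\in\SL_2(\Z)$, are Zariski dense in $\SL_2\times\,\U$ over $\C$. So are the pairs $(r_\gamma,J(\gamma\tau)^*)$.
\end{prop}

\begin{proof}
The second claim follows from the first by applying $*$. We may truncate $\U$ at a finite degree. The form $\Omega\,d\lambda$ is equivariant, so $r_\gamma J(\gamma\tau)$ solves \eqref{dJ}. Hence
\begin{equation}\label{rho}
r_\gamma J(\gamma\tau)=J(\tau)\rho(\gamma)
\end{equation}
for constants $\rho(\gamma)\in\SL_2\ltimes\,\U$, which satisfy $\rho(\gamma\gamma')=\rho(\gamma')\rho(\gamma)$. We must show that the Zariski closure $H$ of the image of $\rho$ is the whole group. It surjects onto $\SL_2$. As $\U$ is unipotent, it is enough to show that $H\cap\U$ surjects onto $\U^{\mathrm{ab}}$.

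Suppose not. The image of $H\cap\U$ is normalised by $H$, so it is a proper $\SL_2$-submodule of $\U^{\mathrm{ab}}$. Now $\U^{\mathrm{ab}}$ is a quotient of $\bigoplus_kV_{k-2}$, whose summands are irreducible and pairwise non-isomorphic. So for some $k$ there is an $\SL_2$-equivariant homomorphism $\U\to V_{k-2}$ which kills $H\cap\U$, and whose differential sends $\eps_k[v]$ to $v$ and the other generators to $0$. Let $\U$ act on $V_{k-2}\otimes\C$ by the corresponding translations, and let $\SL_2$ act linearly. The resulting affine action of $H$ factors through $\SL_2$. By complete reducibility it has a fixed point $v_0$.

By \eqref{rho}, the function $f(\tau)=J(\tau)v_0$ is equivariant. Taking $\gamma\tau=\tau+1$, we see that the coefficient of $\bv^{k-2}$ in $f$ is periodic. But its derivative with respect to $\lambda$ is $-g_k$, whose constant term is not zero. This is a contradiction.
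\end{proof}

\begin{cor}\label{cor:const}
Let $P$ be a polynomial map from $\U$ to a finite-dimensional algebraic representation of $\SL_2$, over $\C$. If $\tau\mapsto P(J(\tau)^*)$ is equivariant, then $P$ is constant and its value is $\SL_2$-invariant.
\end{cor}

\begin{proof}
Fix $\tau$. The identity $g\cdot P(u)=P(J(\tau)^*)$ holds for $(g,u)=(r_\gamma,J(\gamma\tau)^*)$, and hence for all $(g,u)$.
\end{proof}

\section{Monodromy on the punctured elliptic curve}\label{sec:curve}

\subsection{The Kronecker function}\label{sec:kron}
Let $\xi$ be the coordinate on $\C/(2\pi i\Z+\lambda\Z)$, and put
$$F(\xi,x)=\frac{\vartheta'(0)\,\vartheta(\xi+x)}{\vartheta(\xi)\,\vartheta(x)}\ ,\qquad\vartheta(\xi)=\sum_{n\in\Z}(-1)^nq^{\frac12(n+\frac12)^2}e^{(n+\frac12)\xi}\ .$$
Its only poles are simple ones, where $\xi$ or $x$ lies in the lattice. We quote the following from \cite[\S3]{Za}, where $j=c\tau+d$:
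\begin{gather}
F(\xi+2\pi i,x)=F(\xi,x)\ ,\qquad F(\xi+\lambda,x)=e^{-x}F(\xi,x)\ ,\label{F1}\\
F(\xi/j,x/j;\gamma\tau)=j\,e^{c\xi x/(2\pi ij)}F(\xi,x;\tau)\ ,\label{F2}\\
F(\xi,x)=\frac{e^\xi}{e^\xi-1}+\frac1{e^x-1}-2\sum_{m,n\ge1}q^{mn}\sinh(m\xi+nx)\ .\label{F3}
\end{gather}
The last formula holds for $|\mathrm{Re}\,\xi|,|\mathrm{Re}\,x|<|\mathrm{Re}\,\lambda|$. It shows that $\partial_\lambda F=\partial_\xi\partial_xF$, and that
$$\partial_xF=-P(x)+O(\xi)\ ,\qquad\text{where }P(x)=x^{-2}+\sum_{k\ge2}g_kx^{k-2}\ .$$

\subsection{The flat connection}
Expand in powers of $x$, substitute $x=\ad\bv$, and define
$$K(\xi)=xF(\xi,x)\,\av\ ,\qquad Q(\xi)=x\big(\partial_xF(\xi,x)+P(x)\big)\av\ ,\qquad D=\eps_0+\sum_{k\ge2}g_k\eps_k\ .$$
Near $\xi=0$ we have $K=\tv/\xi+O(1)$ and $Q=O(\xi)$. Both have period $2\pi i$. Since $D\bv=-x^2P(x)\av$, the element $S=D(e^{\bv})e^{-\bv}=\frac{e^x-1}{x}D\bv$ equals $-(e^x-1)xP(x)\av$. So \eqref{F1} gives
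\begin{equation}\label{KQshift}
e^xK(\xi+\lambda)=K(\xi)\ ,\qquad e^xQ(\xi+\lambda)=Q(\xi)-K(\xi)-S\ .
\end{equation}

\begin{lem}\label{lem:flat}
Let $\nabla=\partial_\lambda+D$. Then $\nabla K-\partial_\xi Q+[K,Q]=0$.
\end{lem}

\begin{proof}
We have $\partial_\lambda K=\partial_\xi Q$, so the left-hand side is $C=DK+[K,Q]$. It is regular at $\xi=0$, because $D\tv=0$ and $Q(0)=0$. From \eqref{KQshift},
$$e^x(DK)(\xi+\lambda)=DK-[S,K]\ ,\qquad e^x[K,Q](\xi+\lambda)=[K,Q]+[S,K]\ ,$$
and hence $e^xC(\xi+\lambda)=C(\xi)$. Thus $C$ is entire, of period $2\pi i$, and its Fourier coefficients satisfy $(q^ne^x-1)C_n=0$. This forces $C_n=0$ for $n\ne0$, and $[\bv,C_0]=0$. As $C_0$ has $\av$-degree $2$, it vanishes too.
\end{proof}

Write $\xi=2\pi iu+\lambda v$ with $u,v$ real. The union of the strips $0<u<1$ and $0<v<1$ is simply connected and avoids the lattice. On it, let $\Gamma\in\exp\pp$ be the solution of
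$$\partial_\xi\Gamma=K\Gamma\ ,\qquad\Gamma=(1+O(\xi))\,\xi^{\tv}\quad\text{as }\xi\to0\ ,$$
where $\pi/2<\arg\xi<3\pi/2$ for $v>0$. The factor $1+O(\xi)$ is holomorphic in $\xi$ and $\tau$. By \eqref{KQshift} there are $A,B\in\exp\pp$, depending only on $\tau$, such that
$$\Gamma(\xi+2\pi i)=\Gamma(\xi)A\quad(0<v<1)\ ,\qquad e^{\bv}\,\Gamma(\xi+\lambda)=\Gamma(\xi)B\quad(0<u<1)\ .$$
In degree one $K=\av$, so $\log A=2\pi i\av+\cdots$ and $\log B=\bv+\lambda\av+\cdots$.

Let $h\in\Q[[q]][\lambda]$ be the primitive of $-g_2$ without constant term. Put $\widehat J=e^{h\eps_2}J$. It differs from $J$ by an inner automorphism.

\begin{prop}\label{prop:iso}
There are constants $A_\infty,B_\infty\in\exp\pp$ such that
$$e^{\lambda\eps_0}(A)=\widehat J(A_\infty)\ ,\qquad e^{\lambda\eps_0}(B)=\widehat J(B_\infty)\ .$$
Their logarithms have leading terms $Y$ and $X$ respectively.
\end{prop}

\begin{proof}
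By lemma \ref{lem:flat}, $\Gamma^{-1}(\nabla\Gamma-Q\Gamma)$ does not depend on $\xi$. It tends to $0$ with $\xi$, since $D\tv=0$ and $Q(0)=0$. Hence $\nabla\Gamma=Q\Gamma$. The function $\Gamma(\xi+2\pi i)$ satisfies the same equation. So does $\Gamma_1=e^{\bv}\Gamma(\xi+\lambda)$, because
$$\nabla\Gamma_1=\big(S+e^xK(\xi+\lambda)+e^xQ(\xi+\lambda)\big)\Gamma_1=Q\,\Gamma_1$$
by \eqref{KQshift}. Therefore $\nabla A=\nabla B=0$. By \eqref{epsv}, this says that $e^{\lambda\eps_0}(A)$ and $e^{\lambda\eps_0}(B)$ are killed by $\partial_\lambda+\Omega+g_2\eps_2$. The same is true of $\widehat J$.
\end{proof}

\subsection{Modularity}
Let $\Lambda_\infty\subset\exp\pp$ be the group generated by $A_\infty$ and $B_\infty$, and put $\Lambda_\tau=\widehat J(\tau)(\Lambda_\infty)$.

\begin{prop}\label{prop:mod}
The groups $\Lambda_{\gamma\tau}|_\gamma$ and $\Lambda_\tau$ are conjugate in $\exp\pp$. Moreover $e^{2\pi i\tv}\in\Lambda_\infty$.
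\end{prop}

\begin{proof}
For fixed $\tau$, the function $G=e^{\lambda\eps_0}(e^{v\bv}\Gamma)$ satisfies $dG=\kappa_\tau G$, where
$$\kappa_\tau=X\,dv+Y\,du+\Big(e^{vy}F(\xi,y)-\frac1y\Big)\tv\,d\xi\ ,\qquad y=\ad\eta\ .$$
By \eqref{F1} this is a form on the punctured curve. The monodromy of $G$ along the two standard loops is $e^{\lambda\eps_0}(A)$ and $e^{\lambda\eps_0}(B)$, so its monodromy group is $\Lambda_\tau$. A loop around the puncture gives $e^{2\pi i\tv}\in\Lambda_\tau$, and this element is fixed by $\widehat J$.

The map $\xi'=\xi/j$ identifies the curves of moduli $\tau$ and $\gamma\tau$. Under it $(v,u)=(v',u')\gamma$, whence
$$(X\,dv'+Y\,du')|_\gamma=X\,dv+Y\,du\ ,\qquad v'+\frac{c\,\xi}{2\pi i}=jv\ .$$
Together with $\eta(\gamma\tau)|_\gamma=\eta/j$ and \eqref{F2}, this gives $\kappa_{\gamma\tau}|_\gamma=\kappa_\tau$. So $\Lambda_{\gamma\tau}|_\gamma$ and $\Lambda_\tau$ are the monodromy groups of two $\exp\pp$-valued solutions of the same equation.
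\end{proof}

\subsection{The nodal curve}
Put $w=e^\xi$ and
$$R_0=\frac{x}{e^x-1}\,\av\ ,\qquad R_\infty=-R_0-\tv=-e^{\bv}R_0e^{-\bv}\ .$$
By \eqref{F3}, the form $K\,d\xi$ becomes, at $q=0$,
$$K_0\,d\xi=R_0\frac{dw}{w}+\tv\frac{dw}{w-1}\ .$$
Let $\Gamma_0$ be the solution of $\partial_\xi\Gamma_0=K_0\Gamma_0$ normalised in the same way as $\Gamma$. There are constants $\Phi_0,\Phi_\infty$ such that, at the two ends of the strip $0<\mathrm{Im}\,\xi<2\pi$,
\begin{equation}\label{ends}
\Gamma_0=(1+O(w))\,e^{\xi R_0}\Phi_0\ ,\qquad\Gamma_0=(1+O(w^{-1}))\,e^{-\xi R_\infty}\Phi_\infty\ .
\end{equation}
We shall not need their values.

\begin{lem}\label{lem:cusp}
$A_\infty$ is the monodromy of $\Gamma_0$ around $w=0$, and $B_\infty=\Phi_\infty^{-1}e^{\bv}\Phi_0$.
\end{lem}

\begin{proof}
By proposition \ref{prop:iso}, $A$ and $B$ have coefficients in $\C[[q]][\lambda]$, with constant terms $A_\infty$ and $B_\infty$. It therefore suffices to compute $A$ and $B$ up to $o(1)$ as $\lambda\to-\infty$ along the real axis.

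By \eqref{F3}, $K-K_0$ is holomorphic and $O(q)$ on any fixed bounded set of $\xi$. So $\Gamma-\Gamma_0=O(q)$ at each fixed $\xi$, which gives the claim about $A_\infty$. On the segment $\mathrm{Im}\,\xi=\pi$, $|\mathrm{Re}\,\xi|\le|\lambda|/2$, the function $K_0$ is bounded and $K-K_0=O(q^{1/2})$, again by \eqref{F3}. Integrating from $\pi i$, one degree at a time, we find on this segment that $\Gamma_0=O(|\lambda|^N)$ and $\Gamma-\Gamma_0=O(q^{1/2}|\lambda|^N)$, where $N$ depends on the degree. Hence, by \eqref{ends},
$$B=\Gamma(\pi i-\lambda/2)^{-1}e^{\bv}\,\Gamma(\pi i+\lambda/2)=\Phi_\infty^{-1}e^{\bv}e^{\lambda R_0}\Phi_0+o(1)\ .\qedhere$$
\end{proof}

\section{Comparison with the complex conjugate}

The logarithms of $A_\infty,B_\infty$ are free topological generators of $\pp$, with leading terms $Y,X$. The same holds for $A^*_\infty,B^*_\infty$. This allows the following definition.

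\begin{defn}
Let $\psi$ be the automorphism of $\pp$ with $\psi(A_\infty^*)=A_\infty$ and $\psi(B^*_\infty)=B_\infty$. Let $\Psi(\tau)$ be the class of $J\psi(J^*)^{-1}$ in $\GG(\C)$.
\end{defn}

Thus $\psi\sigma$ is the only antilinear automorphism which fixes $\Lambda_\infty$ pointwise. Since it fixes $e^{2\pi i\tv}$, we have $\psi(\tv)=\tv$.

\begin{prop}\label{prop:Psi}
The function $\Psi:\HH\to\GG(\C)$ is equivariant.
\end{prop}

\begin{proof}
The class $\Psi$ is also represented by $\widehat\Psi=\widehat J\psi(\widehat J^*)^{-1}$, and $\widehat\Psi\sigma=\widehat J(\psi\sigma)\widehat J^{-1}$ is the only antilinear automorphism which fixes $\Lambda_\tau$ pointwise. By proposition \ref{prop:mod}, $\Lambda_{\gamma\tau}|_\gamma=\iota(\Lambda_\tau)$ for an inner automorphism $\iota$. As $r_\gamma$ commutes with $\sigma$, uniqueness gives $\widehat\Psi(\gamma\tau)|_\gamma=\iota\,\widehat\Psi(\tau)\,(\iota^*)^{-1}$.
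\end{proof}

\begin{prop}\label{prop:psi}
Let $W_0=W(\tv,R_0)$ and $W_\infty=W(\tv,R_\infty)$. Then
\begin{equation}\label{psiformula}
\psi(R_0)=W_0^{-1}R_0W_0\ ,\qquad\psi(e^{\bv})=W_\infty^{-1}e^{\bv}\,W_0\ .
\end{equation}
In particular $\psi$ is admissible.
\end{prop}

\begin{proof}
The monodromy of $\Gamma_0$ on $\C\setminus\{0,1\}$ is generated by $A_\infty$ and $e^{2\pi i\tv}$, both of which are fixed by $\psi\sigma$. So $\Gamma_0\,\psi(\Gamma_0^*)^{-1}$ is single-valued. We claim that
\begin{equation}\label{three}
\Gamma_0\,\psi(\Gamma_0^*)^{-1}=\Lo(1-w;\tv,R_0)=\Lo(1-1/w;\tv,R_\infty)\ .
\end{equation}
All three functions satisfy $\partial_wf=(R_0/w+\tv/(w-1))f$, and grow logarithmically at $0,1,\infty$. For any two of them, $f_1^{-1}f_2$ is therefore antiholomorphic on the Riemann sphere, and so constant. The constant is $1$, since each function is $|1-w|^{2\tv}+O(|1-w|^{1/2})$ near $w=1$.

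Let $w\to0$ in \eqref{three}. By \eqref{ends}, the part of the left-hand side which is polynomial in $\xi,\overline\xi$ is
$$e^{\xi R_0}\,\Phi_0\psi(\Phi_0^*)^{-1}\,e^{\overline\xi\psi(R_0)}\ .$$
That of the middle term is a polynomial in $\xi+\overline\xi$ with constant term $W_0$. Comparing constant and linear terms gives $\Phi_0\psi(\Phi_0^*)^{-1}=W_0$ and $R_0W_0=W_0\psi(R_0)$. In the same way, letting $w\to\infty$ and using the third function gives $\Phi_\infty\psi(\Phi_\infty^*)^{-1}=W_\infty$. By lemma \ref{lem:cusp}, the equation $\psi(B_\infty^*)=B_\infty$ is now the second formula in \eqref{psiformula}.

Finally, $\tv,R_0,R_\infty$ are rational of $\av$-degree one, so $W_0$ and $W_\infty$ are admissible. The substitution $(\av,\bv)\mapsto(R_0,\bv)$ is a rational automorphism of $\pp$ which preserves the $\av$-degree. Hence \eqref{psiformula} determines $\psi$, and shows that it is admissible.
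\end{proof}

\section{The equivariant series}

\subsection{Proof of theorem \ref{thm:eqv}}
Choose a $\GL_2$-stable complement $\cc$ to $\uu$ in $\gl$, defined over $\Q$. It is graded for both degrees. Every $g\in\GG$ factors uniquely as
$$g=e^{\upsilon}e^{p(g)}\ ,$$
with $\upsilon$ and $p(g)$ in the completions of $\uu$ and $\cc$. Indeed, the part of degree $d$ of $\log(e^\upsilon e^p)$ is $\upsilon_d+p_d$ plus brackets of terms of lower degree, so one can solve recursively. The recursion shows that $p$ is polynomial in each degree and preserves admissibility. By uniqueness, $p$ commutes with $\SL_2$, and $p(ug)=p(g)$ for $u\in\U$.

It follows from proposition \ref{prop:Psi} that $p\big(\psi(J^*)^{-1}\big)=p(\Psi)$ is equivariant. By corollary \ref{cor:const}, applied in each degree, the map $u\mapsto p(\psi u^{-1})$ is constant on $\U$, with an $\SL_2$-invariant value. In other words,
$$z=e^{p(\psi)}\ \text{ is $\SL_2$-invariant}\ ,\qquad\text{and}\qquad\psi\,\U\subset\U z\ .$$
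Put $\beta=\psi z^{-1}\in\U(\C)$. Then $z\,\U z^{-1}\subset\U$. Conjugation by $z$ is the identity to leading order in the degree, so it is an $\SL_2$-equivariant automorphism $\phi$ of $\U$. Both $\beta$ and $z$ are admissible, by proposition \ref{prop:psi}. In particular $\beta$ and $\phi$ are defined over $\Zsv$. The function
$$\Jeq=\Psi z^{-1}=J\,\beta\,\phi(J^*)^{-1}$$
is equivariant by the first expression, and takes values in $\U(\C)$ by the second. It is admissible, and \eqref{dJ} gives
\begin{equation}\label{dJeq}
\frac{\partial\Jeq}{\partial\lambda}=-\Omega\,\Jeq\ ,\qquad\frac{\partial\Jeq}{\partial\lbar}=\Jeq\,\phi(\Omega^*)\ .
\end{equation}
This proves the theorem. \qed

\begin{example}
From $W=1-2\zeta(3)[e_0+e_1,[e_0,e_1]]+\cdots$ and \eqref{psiformula} one finds $\psi=1-2\zeta(3)\,\eps_4[\av^2]+\cdots$. So in degree four
$$\log\Jeq=-\eps_4\big[I+I^*+2\zeta(3)\av^2\big]\ ,$$
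where $I$ is the primitive of $\GE_4\eta^2\,d\lambda$ without constant term. The coefficient of $\eta^2$ in $\frac12(I+I^*)+\zeta(3)\av^2$, written in terms of $\eta$ and $\eta^*$, contains $\zeta(3)/(4\LL^2)$. This agrees with the expansion of the real analytic Eisenstein series $\mathcal E_{2,0}$ in \cite[\S2.5]{Br}.
\end{example}

\subsection{Uniqueness}
The next lemma shows that we have constructed the same series as \cite[\S8]{Br}, with the same ambiguity. In the notation used there, $\beta'=(b^{\mathrm{sv}})^{-1}$ and $\phi'=\phi^{\mathrm{sv}}$.

\begin{lem}\label{lem:unique}
Let $\beta'\in\U(\C)$ and let $\phi'$ be an automorphism of $\U$ over $\C$. If $J'=J\beta'\phi'(J^*)^{-1}$ is equivariant, then $J'=\Jeq\alpha$, where $\alpha=\beta^{-1}\beta'$ is $\SL_2$-invariant.
\end{lem}

\begin{proof}
Apply corollary \ref{cor:const} to the map $u\mapsto\log\big(\phi(u)\,\alpha\,\phi'(u)^{-1}\big)$. Its value at $J^*$ is the logarithm of $(\Jeq)^{-1}J'$.
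\end{proof}

\section{The space $\MI$ and its first properties}\label{sec:MI}

\subsection{Definitions}
Let $\CC_n$ be the space of $\SL_2$-equivariant polynomial maps $c:\U\to V_n$ defined over $\Q$. For $c\in\CC_n$ define functions $c_{r,s}$ on $\HH$ by
\begin{equation}\label{components}
c(\Jeq)=\sum_{r+s=n}c_{r,s}\,\eta^r(\eta^*)^s\ ,\qquad\eta^*=X-\overline\tau Y=\bv+\lbar\av\ .
\end{equation}
Since $c(\Jeq)$ is equivariant, $c_{r,s}$ has modular weights $(r,s)$.

A polynomial function on $\U$ has \emph{length} $\le\ell$ if its Taylor series at $1$, viewed as a linear form on the enveloping algebra of $\uu$, kills the $(\ell+1)$-th power of the augmentation ideal. Length is subadditive under products, and is lowered by every left- or right-invariant vector field. The length of $c$ is the largest length of its coordinates.

Give each coordinate on $\uu$ the degrees of the basis vector to which it is dual. The total degree commutes with $\SL_2$, so it grades $\CC_n$. Say that $c\in\CC_n$ has \emph{$M$-degree} $m$ if it has total degree $2m+n$. By equivariance under the diagonal torus, the coefficient of $\bv^{n-j}\av^j$ in $c$ then has $\av$-degree $m+j$. Taking $j=0$ shows that $m$ is a non-negative integer if $c\neq0$.

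\begin{defn}
$\MI$ is the $\Zsv$-module spanned by all the $c_{r,s}$, and $\MI_\ell$ is spanned by those for which $c$ has length $\le\ell$. The space $M_w\MI$ is the $\Q$-span of the $\zeta\,c_{r,s}$, where $c$ has some $M$-degree $m$ and $\zeta\in\Zsv$ has weight $\le w-m$.
\end{defn}

These are the definitions of \cite[\S9, \S10]{Br}. If $\alpha\in\U(\Zsv)$ is $\SL_2$-invariant, then $u\mapsto c(u\alpha)$ lies in $\CC_n\otimes\Zsv$, and differs from $c$ by terms of smaller length. By lemma \ref{lem:unique}, $\MI$ and its length filtration are therefore independent of the choice of $(\beta,\phi)$. So is the $M$-filtration, among choices with $\beta$ admissible, which is the weight condition of \cite[\S7.1]{Br}.

Functions with different modular weights are linearly independent, because for fixed $\tau$ the pairs $(c\tau+d,c\overline\tau+d)$ are Zariski dense in $\C^2$. Hence $\MI=\bigoplus\MI_{r,s}$, compatibly with both filtrations, and $\MI_{r,s}$ is spanned by the $c_{r,s}$ with $c\in\CC_{r+s}$.

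\subsection{Expansions}
Let $c\in\CC_n$ have $M$-degree $m$. As $\Jeq$ is admissible, the coefficient of $\bv^{n-j}\av^j$ in $c(\Jeq)$ lies in $\RR_{m+j}$. Substituting
$$\av=\frac{\eta^*-\eta}{2\LL}\ ,\qquad\bv=\frac{\lbar\eta+\lambda\eta^*}{2\LL}$$
shows that $\LL^nc_{r,s}\in\RR_{m+n}$. Now replace $\lbar$ by $2\LL-\lambda$. The result is a polynomial in $\lambda$ whose value is unchanged by $\tau\mapsto\tau+1$, as are its coefficients. It is therefore constant in $\lambda$, and we may set $\lambda=0$. This gives an expansion \eqref{expansion} of $c_{r,s}$, in which $-n\le k\le m$ and $a^{(k)}_{i,j}$ has weight at most $m-k$.

The expansion is unique. Indeed, the terms $\LL^kq^i\overline q^{\,j}$ are separated by their frequency $i-j$ in $\mathrm{Re}\,\tau$, and then by their rate of decay in $\mathrm{Im}\,\tau$. This proves part (1) of theorem \ref{thm:main} and the last claim of part (2).

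\subsection{Products}
\begin{lem}\label{lem:basis}
Let $T$ be an $\SL_2$-equivariant linear map between tensor products of spaces $V_n$, which lowers the total degree by $2j$, where $j\in\Z$. Its matrix in monomials in $\eta,\eta^*$ is $(2\LL)^j$ times its matrix in monomials in $\bv,\av$.
\end{lem}

\begin{proof}
The substitution $(\bv,\av)\mapsto(\eta,\eta^*)$ has determinant $2\LL$. It is therefore the product of the scalar $(2\LL)^{1/2}$ and an element of $\SL_2(\C)$.
\end{proof}

Let $c\in\CC_n$ and $c'\in\CC_{n'}$ have $M$-degrees $m,m'$ and lengths $\ell,\ell'$. By the Clebsch--Gordan decomposition, $c\otimes c'=\sum_{j\ge0}T_j\circ c^{(j)}$, where $T_j:V_{n+n'-2j}\to V_n\otimes V_{n'}$ is rational and $\SL_2$-equivariant, and $c^{(j)}\in\CC_{n+n'-2j}$ has $M$-degree $m+m'+j$ and length $\le\ell+\ell'$. By the lemma, $c_{r,s}c'_{r',s'}$ is a rational linear combination of the functions $\LL^{-j}c^{(j)}_{r+r'-j,s+s'-j}$. This completes the proof of part (2).

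\subsection{Finiteness}
The Lie algebra $\uu$ is positively graded with finite-dimensional pieces. So the elements of $\CC_{r+s}$ of $M$-degree $\le w$, which have total degree $\le2w+r+s$, span a finite-dimensional space. The elements of $\Zsv$ of weight $\le w$ do too. Hence $M_w\MI_{r,s}$ has finite dimension. The kernels of the linear maps $a^{(k)}_{m,n}$ on this space intersect in zero, so finitely many of them already do. This proves part (3).

\subsection{Linear independence}
\begin{lem}\label{lem:indep}
Put $\GE_0=1$. Let $P_k\in\Or(\U)\otimes\C[\lambda,\lbar]$, for finitely many $k\in\{0,4,6,\ldots\}$. If $\sum_k\GE_k\,P_k(\Jeq;\lambda,\lbar)$ vanishes on $\HH$, then every $P_k$ is zero. The same holds with $\overline{\GE}_k$ in place of $\GE_k$.
\end{lem}

\begin{proof}
Write $\Jeq=JN$, where $N=\beta\phi(J^*)^{-1}$ is antiholomorphic. By the identity theorem, the relation persists when the antiholomorphic terms are evaluated at an independent point $\tau'$. Fix $\tau'$, fix a point $\tau$ at which none of the $\GE_k$ involved vanishes, and evaluate the holomorphic terms at $\gamma\tau$. We obtain
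$$\sum_kj^k\,\GE_k(\tau)\,P_k\big(uN(\tau');\mu,\overline{2\pi i\tau'}\big)=0\qquad\text{for }(j,\mu,u)=\big(c\tau+d,\,2\pi i\gamma\tau,\,J(\gamma\tau)\big)\ .$$
By proposition \ref{prop:dense} these triples are Zariski dense in $\C^2\times\U$. So the coefficient of each $j^k$ vanishes for all $\mu$, $u$ and $\tau'$, which means that $P_k=0$. For the second claim, exchange the roles of $\tau$ and $\tau'$ and use the density statement for $J^*$.
\end{proof}

\section{Differential structure}

\subsection{Differential equations}
We have $(\tau-\overline\tau)\partial_\tau=2\LL\,\partial_\lambda$, $\ 2\LL\,\partial_\lambda\eta=\eta-\eta^*$ and $\partial_\lambda\eta^*=0$. So differentiating \eqref{components} gives
\begin{equation}\label{dcomp}
2\LL\,\partial_\lambda\,c(\Jeq)=\sum_{r+s=n}\big(\partial c_{r,s}-(r+1)c_{r+1,s-1}\big)\,\eta^r(\eta^*)^s\ ,
\end{equation}
where components with a negative index are zero.

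Let $c\in\CC_n$ have length $\le\ell$. For $v\in V_{k-2}$ put
$$c_k(u)(v)=\frac{d}{dt}\,c\big(e^{t\eps_k[v]}u\big)\Big|_{t=0}\ .$$
Then $c_k:\U\to\mathrm{Hom}(V_{k-2},V_n)$ is an $\SL_2$-equivariant polynomial map of length $\le\ell-1$, and is zero for large $k$. Decomposing its target into irreducibles, we can write $c_k(u)(v)$ as a sum of terms $T(v\otimes c'(u))$. Here $c'\in\CC_{n'}$ has length $\le\ell-1$, and $T:V_{k-2}\otimes V_{n'}\to V_n$ is rational and $\SL_2$-equivariant. By Clebsch--Gordan, $T$ lowers the degree by some $2j\ge0$. By \eqref{dJeq}, the left-hand side of \eqref{dcomp} is the sum of the terms $-2\LL\,g_k\,T\big(\eta^{k-2}\otimes c'(\Jeq)\big)$. Lemma \ref{lem:basis} now gives the first of the relations
\begin{equation}\label{dcrs}
\begin{split}
\partial c_{r,s}-(r+1)c_{r+1,s-1}\ &\in\ E[\LL]\cdot\MI_{\ell-1}\ ,\\
\dbar c_{r,s}-(s+1)c_{r-1,s+1}\ &\in\ \overline E[\LL]\cdot\MI_{\ell-1}\ .
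\end{split}
\end{equation}
For the second, note that $\Omega^*=-\sum\overline{g}_k\,\eps_k[(\eta^*)^{k-2}]$. Repeat the argument with $\lbar,\eta^*$ in place of $\lambda,\eta$, and with $u\,e^{t\phi(\eps_k[v])}$ in place of $e^{t\eps_k[v]}u$. The new maps $c_k$ are $\SL_2$-equivariant and defined over $\Zsv$, because $\phi$ is.

The inclusions in part (4) and the claim for $s=0$ follow from \eqref{dcrs}. The sums are direct by lemma \ref{lem:indep}, after clearing powers of $\LL$ from denominators. Finally, $\dbar$ is a derivation which kills $\LL$ and $E$. Applying it to the first line of \eqref{dcrs}, and using the second, gives
$$\dbar\partial c_{r,s}\equiv(r+1)s\,c_{r,s}\quad\text{modulo}\quad(E+\overline E)[\LL]\cdot\MI_{\ell-1}+E\overline E[\LL]\cdot\MI_{\ell-2}\ .$$
This is the Laplace equation, and part (4) is proved.

\subsection{Orthogonality}
Let $f\in\MI_{r,s}$. Then $\partial f$ has weights $(r+1,s-1)$, and pairs with holomorphic cusp forms $g$ of weight $r-s+2$. The one-form $\LL^rf\,\overline g\,d\lbar$ is $\SL_2(\Z)$-invariant, and by \eqref{expansion} it decays exponentially at the cusp. Its differential is
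$$\tfrac12\,\LL^{r-1}(\partial f)\,\overline g\;d\lambda\wedge d\lbar\ ,$$
which is a constant multiple of the Petersson integrand. Part (5) follows from Stokes' theorem.

\section{Algebraic structure}\label{sec:alg}

Multiplication of polynomials makes $\CC=\bigoplus_n\CC_n$ into an algebra. Send $c\in\CC_n$ to its coefficient of $\bv^n$, a function on $\U$ which is invariant under conjugation by $\exp(\C\eps_0)$. This identifies $\CC$ with the algebra $\lw\Or(\U)$, since each lowest weight vector generates an irreducible representation. Consider the $\Zsv$-linear map
$$\chi:\CC\otimes\Zsv\longrightarrow\bigoplus_{n\ge0}\MI_{n,0}\ ,\qquad\chi(c)=c_{n,0}\quad(c\in\CC_n)\ .$$
It is multiplicative, because the coefficients of the top powers of $\eta$ multiply. By definition it is surjective, and carries each filtration onto the corresponding one.

Suppose that $c\in\CC_n\otimes\C$ and $c_{n,0}=0$. By lemma \ref{lem:indep}, the coefficient of $\eta^n$ in $c(u)$ vanishes for all $u\in\U(\C)$ and all $\tau$. Thus $c(u)$ is divisible by $\bv+\lbar\av$ for infinitely many $\lbar$, and so $c=0$. Hence $\chi$ is an isomorphism. We saw in \S\ref{sec:MI} that another choice of $(\beta,\phi)$ changes $\chi(c)$ only by terms of smaller length. This proves part (6), and completes the proof of theorem \ref{thm:main}. \qed

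\begin{rem}\label{rem:notalgebra}
One cannot omit $\LL^{-1}$ from part (2). Define $c\in\CC_2$ by $\log u=\eps_4[c(u)]+\cdots$, and let $\delta\in\CC_0$ be its discriminant. Then
$$c_{1,1}^2-4c_{2,0}c_{0,2}=(2\LL)^{-2}\,\delta(\Jeq)\ .$$
Suppose this were $c'_{2,2}$ for some $c'\in\CC_4\otimes\C$. By lemma \ref{lem:indep}, the identity would hold with any $u\in\U(\C)$ in place of $\Jeq$, and with $\lambda,\lbar$ independent. Setting $\lambda=0$ and comparing coefficients of $\lbar{}^{-2}$ shows that $\delta$ would be the coefficient of $\bv^2\av^2$ in $c'$. But $\delta$ is a non-zero invariant, and the span of the coordinates of $c'$ contains none.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BBM} K. Baune, J. Broedel, Y. Moeckli, \emph{A construction of single-valued elliptic polylogarithms}, arXiv:2511.15240.

\bibitem{SVP} F. Brown, \emph{Polylogarithmes multiples uniformes en une variable}, C. R. Math. Acad. Sci. Paris \textbf{338} (2004), 527--532.

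\bibitem{SVMP} F. Brown, \emph{Single-valued motivic periods and multiple zeta values}, Forum Math. Sigma \textbf{2} (2014), e25.

\bibitem{MMV} F. Brown, \emph{Multiple modular values and the relative completion of the fundamental group of $M_{1,1}$}, arXiv:1407.5167.

\bibitem{BrI} F. Brown, \emph{A class of non-holomorphic modular forms I}, arXiv:1707.01230.

\bibitem{Br} F. Brown, \emph{A class of non-holomorphic modular forms II: equivariant iterated Eisenstein integrals}, arXiv:1708.03354.

\bibitem{BL} F. Brown, A. Levin, \emph{Multiple elliptic polylogarithms}, arXiv:1110.6917.

\bibitem{CEE} D. Calaque, B. Enriquez, P. Etingof, \emph{Universal KZB equations I: the elliptic case}, arXiv:math/0702670.

\bibitem{D1} D. Dorigoni, M. Doroudiani, J. Drewitt, M. Hidding, A. Kleinschmidt, O. Schlotterer, L. Schneps, B. Verbeek, \emph{Non-holomorphic modular forms from zeta generators}, arXiv:2403.14816.

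\bibitem{D2} D. Dorigoni, M. Doroudiani, J. Drewitt, M. Hidding, A. Kleinschmidt, O. Schlotterer, L. Schneps, B. Verbeek, \emph{Canonicalizing zeta generators: genus zero and genus one}, arXiv:2406.05099.

\bibitem{En} B. Enriquez, \emph{Elliptic associators}, Selecta Math. \textbf{20} (2014), 491--584.

\bibitem{Ha} R. Hain, \emph{Notes on the universal elliptic KZB equation}, arXiv:1309.0580.

\bibitem{HM} R. Hain, M. Matsumoto, \emph{Universal mixed elliptic motives}, J. Inst. Math. Jussieu \textbf{19} (2020), 663--766.

\bibitem{LR} A. Levin, G. Racinet, \emph{Towards multiple elliptic polylogarithms}, arXiv:math/0703237.

\bibitem{SST} O. Schlotterer, Y. Sohnle, Y.-X. Tao, \emph{Elliptic modular graph forms, equivariant iterated integrals and single-valued elliptic polylogarithms}, arXiv:2511.15883.

\bibitem{Ts} H. Tsunogai, \emph{On some derivations of Lie algebras related to Galois representations}, Publ. Res. Inst. Math. Sci. \textbf{31} (1995), 113--134.

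\bibitem{Za} D. Zagier, \emph{Periods of modular forms and Jacobi theta functions}, Invent. Math. \textbf{104} (1991), 449--465.

\end{thebibliography}
\end{document}
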